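\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{A short proof of Wu's obstructions to\\ Seifert fibered surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu showed that a Seifert fibered surgery on a knot in $S^3$ constrains the signs of its torsion coefficients and the parity of its top knot Floer group. We give a short proof of these theorems by comparing two five-term exact sequences in the minus version of Heegaard Floer homology. The proof needs neither the zero-surgery nor a computation with the towers of the mapping cone.
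\end{abstract}

\section{Introduction}

With one of its two orientations, a Seifert fibered rational homology sphere has $HF^+$ concentrated in even degrees \cite{OSzPlumb}. This restricts the knots on which it can be obtained by surgery.

Ozsv\'ath and Szab\'o \cite{OSzSeifert} made the restriction explicit for slopes $1/q$, in terms of the Alexander polynomial and knot Floer homology. Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS} obtained related results from monopole Floer homology. Wu \cite{Wu} then treated rational slopes and both orientations. The purpose of this note is to give a simpler proof of Wu's theorems.

All Seifert fibered spaces below are rational homology spheres, so all slopes are non-zero. We write $W(\Gamma)$ for the plumbing of spheres along a weighted tree $\Gamma$.

\begin{defn}
A Seifert fibered space $Y$ is \emph{positively oriented} if $Y=-\partial W(\Gamma)$ for a negative-definite tree $\Gamma$. It is \emph{negatively oriented} if $-Y$ is positively oriented.
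\end{defn}

At least one of these two conditions always holds. Fix a knot $K\subset S^3$ with genus $g$ and four-ball genus $g^*$. Let $\Delta_K(T)=\sum_s a_sT^s$ be its symmetrized Alexander polynomial, with $\Delta_K(1)=1$. The \emph{torsion coefficients} of $K$ are
$$t_k(K)=t_{-k}(K)=\sum_{s>k}(s-k)\,a_s,\qquad k\ge0.$$
Here is the main theorem of \cite{Wu}.

\begin{thm}[Wu]\label{torsion}
Let $p/q>0$ and $Y=S^3_{p/q}(K)$.
\begin{enumerate}
\item If $Y$ is a positively oriented Seifert fibered space, then $t_k(K)\ge0$ for every $k$.
\item If $Y$ is a negatively oriented Seifert fibered space and $p/q<3$, then $t_k(K)\le0$ for every $k>0$.
\end{enumerate}
\end{thm}

Its companion concerns knot Floer homology. Recall from \cite{OSzKnot,OSzGenus} that
\begin{equation}\label{basic}
\chi(\HFK(K,s))=a_s,\qquad g=\max\{s:\HFK(K,s)\ne0\}.
\end{equation}

\begin{thm}[Wu]\label{top}
Let $p/q>0$ and $Y=S^3_{p/q}(K)$. The non-zero group $\HFK(K,g)$ lies in even degrees if $Y$ is a positively oriented Seifert fibered space. It lies in odd degrees if $Y$ is a negatively oriented Seifert fibered space and $p/q<2g-1$.
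\end{thm}

\begin{cor}[Wu]
Suppose $\deg\Delta_K<g$. Then no positive surgery on $K$ is a positively oriented Seifert fibered space, and no surgery with $0<|p/q|<2g-1$ is Seifert fibered.
\end{cor}

\begin{proof}
If $\HFK(K,g)$ lies in a single parity, then $a_g\neq0$ by (\ref{basic}). Apply Theorem \ref{top} to $K$ and, for negative slopes, to its mirror.
\end{proof}

The same argument gives the two remaining obstructions of \cite{Wu}.

\begin{thm}[Wu]\label{fourball}
The knot $K$ has no Seifert fibered surgery in either of the following cases:
\begin{enumerate}
\item $\deg\Delta_K<g$ and $g^*<g$;
\item $K$ is slice and has torsion coefficients of both signs.
\end{enumerate}
\end{thm}

Wu's proof works in the plus version of the rational surgery formula. It splits each term of the mapping cone into a tower and a reduced part, and proves by a recursion that the towers surject onto the target. This is used to correct reduced classes to cycles. A separate argument examines which tower classes are divisible by $U$. The conclusions are then transferred to $HF^+(S^3_0(K))$, and from there to $t_k(K)$ and $\HFK(K,g)$. Gainullin \cite{Gainullin} also works with the towers and reduced parts of the plus cone. By using a negative-definite filling as well, he sharpens the negatively oriented case, for instance to include $p/q=3$ and $k=0$ in Theorem \ref{torsion}(2). We do not reprove those refinements.

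We start from the same two theorems as Wu, the surgery formula \cite{OSzRatSurg} and the parity theorem \cite{OSzPlumb}, but omit all the steps just listed. We read $t_k(K)$ and $\HFK(K,g)$ directly from one finite-dimensional group $Q_k$, and we use the minus version of the cone, whose target is a free $\F[U]$-module. The positively oriented case then reduces to the fact that a map to a free module kills torsion. The negatively oriented case reduces to looking at one coordinate of that map.

The ingredients are familiar. The complex defining $Q_k$ appears, for $k=g-1$, in the proof of \cite[Corollary 4.5]{OSzKnot}, and its Euler characteristic is a form of the expression for $t_k$ used in \cite{Wu,Gainullin}. The threshold $p/q<2k+1$, and the idea of obtaining it from two adjacent terms of the cone, are Wu's. What we add is the direct comparison of the sequences (\ref{knotseq}) and (\ref{coneseq}) below.

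\section{The mapping cone and two exact sequences}

Coefficients are in $\F=\Z/2\Z$, and $R=\F[U]$. The labels $\ev$ and $\odd$ indicate the parity of the grading. For a rational homology sphere, parity is normalized so that $HF^\infty$ is even, and Floer groups are summed over all $\Spinc$ structures.

Let $C$ be the reduced model of $CFK^\infty(S^3,K)$; see \cite{OSzKnot} and \cite[Lemma 4.5]{RasThesis}. It has an $\F$-basis $\{U^mx\}$, where $m\in\Z$ and $x$ runs over a homogeneous basis of $\HFK(K)$. If $x\in\HFK(K,s)$, then $U^mx$ has filtration level $(i,j)=(-m,s-m)$ and the same parity as $x$. No component of the differential preserves both $i$ and $j$. For $k\in\Z$, set
$$A_k=H_*(C\{i\le0,\ j\le k\}),\qquad B=H_*(C\{i\le0\}),$$
$$Q_k=H_*(C\{i\le0,\ j>k\}).$$
Let $v_k\colon A_k\to B$ be induced by inclusion. Since $B\cong HF^-(S^3)\cong R$ lies in even degrees, the long exact sequence of the pair is
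\begin{equation}\label{knotseq}
0\to Q_k^{\odd}\to A_k^{\ev}\xrightarrow{\ v_k\ }B\to Q_k^{\ev}\to A_k^{\odd}\to0.
\end{equation}

\begin{lem}\label{Q}
Each $Q_k$ is finite-dimensional, and hence a torsion $R$-module. For $k\ge0$ we have $\chi(Q_k)=t_k(K)$. Moreover $Q_{g-1}=\HFK(K,g)$.
\end{lem}

\begin{proof}
For $x\in\HFK(K,s)$, the element $U^mx$ lies in $\{i\le0,\ j>k\}$ exactly when $0\le m<s-k$. So the complex is finite-dimensional, and by (\ref{basic}) its Euler characteristic is $\sum_{s>k}(s-k)a_s$. When $k=g-1$, only $s=g$ and $m=0$ occur, and the differential vanishes.
\end{proof}

There is a second parity-preserving map $h_l\colon A_l\to B$. It is induced by the inclusion $C\{i\le0,\ j\le l\}\subset C\{j\le l\}$, followed by $U^l$ and the standard homotopy equivalence $C\{j\le0\}\simeq C\{i\le0\}$. Multiplying by $U^l$ and applying the symmetry of $C$ that exchanges $i$ and $j$ \cite[Section 3.5]{OSzKnot} turns this inclusion into the one defining $v_{-l}$. Also, $v_{-l}$ factors through $v_k$ when $-l\le k$. Therefore
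\begin{equation}\label{images}
\im h_l=\im v_{-l}\subset\im v_k\qquad\text{whenever } l\ge-k.
\end{equation}

Now fix coprime integers $p,q>0$ and put $Y=S^3_{p/q}(K)$. For a large integer $N$, define
$$D\colon\ \bA=\bigoplus_{n=-N}^{N}A_{\lfloor n/q\rfloor}\ \longrightarrow\ \bB=\bigoplus_{n=-N+p}^{N}B$$
by
$$(Dx)_n=v_{\lfloor n/q\rfloor}(x_n)+h_{\lfloor (n-p)/q\rfloor}(x_{n-p}).$$
This map splits according to the residue of $n$ modulo $p$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.1]{OSzRatSurg}}]\label{cone}
For all sufficiently large $N$, the mapping cone of the chain map underlying $D$ has homology isomorphic to $HF^-(Y)$ as an $R$-module. Residues modulo $p$ correspond to $\Spinc$ structures, and on each of them the isomorphism respects the relative grading in which $D$ has degree $-1$.
\end{thm}

\begin{rem}
The statement in \cite{OSzRatSurg} is for $HF^+$, with $n$ running over $\Z$. The form above is standard (see \cite{Hanselman}, and \cite{MO} for integer slopes) and follows formally. The terms outside our range form an acyclic subcomplex of the plus cone, because $v_l$ is an isomorphism for $l\ge g$ and $h_l$ is one for $l\le-g$. Next, a finitely generated free graded complex $X$ over $R$ is a sum of copies of $R$ and of complexes $U^m\colon R\to R$. Hence $H_*(X)$ is determined by $H_*(X[U^{-1}]/X)$. The operation $X\mapsto X[U^{-1}]/X$ takes our cone to the truncated plus cone, and $CF^-$ to $CF^+$.
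\end{rem}

The isomorphism of Theorem \ref{cone} matches the parity of $\bA$ with that of $HF^-(Y)$. Indeed, every $A_l^{\ev}$ has rank one by (\ref{knotseq}), and each residue class has one more summand in $\bA$ than in $\bB$. So in each class $D$ kills a non-torsion element of $\bA^{\ev}$, and non-torsion classes of $HF^-(Y)$ are even. The long exact sequence of the cone is therefore
\begin{equation}\label{coneseq}
0\to HF^-_{\ev}(Y)\to\bA^{\ev}\xrightarrow{\ D\ }\bB\to HF^-_{\odd}(Y)\to\bA^{\odd}\to0.
\end{equation}

\section{Obstructions to Seifert fibered surgeries}

Seifert geometry enters only through the following theorem.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{plumb}
A positively oriented Seifert fibered space $Y$ has $HF^+_{\odd}(Y)=0$.
\end{thm}

This is \cite[Corollary 1.4]{OSzPlumb}, which covers $-\partial W(\Gamma)$ for every negative-definite tree with at most one bad vertex, that is, one vertex whose weight exceeds minus its valence. When the base is $S^2$, we may take $\Gamma$ star-shaped with non-central weights at most $-2$ \cite{Neumann}, so that only the center can be bad. When the base is $\mathbb{RP}^2$, the manifold is an $L$-space \cite[Proposition 5]{BGW}.

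For any rational homology sphere $Y$ we have
\begin{equation}\label{plusminus}
\begin{aligned}
\dim\Tors HF^-_{\ev}(Y)&=\dim HF^+_{\odd}(Y),\\
\dim HF^-_{\odd}(Y)&=\dim HF^+_{\odd}(-Y).
\end{aligned}
\end{equation}
The first equality comes from the exact sequence relating $HF^-$, $HF^\infty$ and $HF^+$. The second is duality under orientation reversal \cite[Proposition 2.5]{OSzAnn2}.

In the next two propositions, $Y=S^3_{p/q}(K)$ is an arbitrary positive surgery. Given $k$, we choose $N$ large enough that $\bA$ and $\bB$ contain all the summands mentioned.

\subsection{The positive orientation}

\begin{prop}\label{pos}
For every $k\in\Z$, we have $\dim Q_k^{\odd}\le\dim HF^+_{\odd}(Y)$.
\end{prop}

\begin{proof}
By (\ref{knotseq}), $Q_k^{\odd}$ is a torsion submodule of $A_k^{\ev}$, which is a summand of $\bA^{\ev}$. Since $\bB$ is free, $D$ kills this submodule. By (\ref{coneseq}) it embeds in $\Tors HF^-_{\ev}(Y)$, and (\ref{plusminus}) gives the bound.
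\end{proof}

\subsection{The negative orientation}

\begin{prop}\label{neg}
If $p/q<2k+1$, then $\dim Q_k^{\ev}\le\dim HF^+_{\odd}(-Y)$.
\end{prop}

\begin{proof}
Let $n=(k+1)q-1$, the largest integer with $\lfloor n/q\rfloor=k$. Since $p\le(2k+1)q-1$, we have $n-p\ge-kq$. Thus the $n$-th coordinate of $D$ is the sum of $v_k$ and some $h_l$ with $l\ge-k$. By (\ref{images}) it takes values in $\im v_k$, so projection to this coordinate maps $\coker D$ onto $\coker v_k$. Now (\ref{knotseq}) and (\ref{coneseq}) give
\begin{equation}\label{compare}
\begin{aligned}
\dim Q_k^{\ev}&=\dim\coker v_k+\dim A_k^{\odd}\\
&\le\dim\coker D+\dim\bA^{\odd}=\dim HF^-_{\odd}(Y).
\end{aligned}
\end{equation}
Apply (\ref{plusminus}).
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{torsion} and \ref{top}]
Suppose $Y$ is positively oriented. By Theorem \ref{plumb} and Proposition \ref{pos}, every $Q_k$ lies in even degrees. Lemma \ref{Q} then shows that $t_k(K)\ge0$ for all $k$, and that $\HFK(K,g)=Q_{g-1}$ lies in even degrees.

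Suppose $Y$ is negatively oriented. By Theorem \ref{plumb} for $-Y$ and Proposition \ref{neg}, $Q_k$ lies in odd degrees whenever $p/q<2k+1$, and so $t_k(K)\le0$ for these $k$. If $p/q<3$, this covers every $k>0$. If $p/q<2g-1$, it covers $k=g-1$, so $\HFK(K,g)$ lies in odd degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourball}]
Here, as in \cite{Wu}, we need one more input: Rasmussen's bound \cite[Theorem 2.3]{RasLens}, which implies that $v_k$ is onto for $k\ge g^*$. (The dimension of $\coker v_k$ is his local $h$-invariant, up to mirroring, and is denoted $V_k$ in \cite{Wu}.) For these $k$ the inequality (\ref{compare}) holds at every positive slope, because $\coker v_k=0$.

Suppose $K$ has a Seifert fibered surgery. Both hypotheses are unchanged by mirroring, so we may assume that the slope is positive. According to the orientation of the surgery, the groups $Q_k$ with $k\ge g^*$ are all even or all odd. If $g^*<g$, taking $k=g-1$ gives $a_g\ne0$, which excludes case (1). If $g^*=0$, the torsion coefficients are all non-negative or all non-positive, which excludes case (2).
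\end{proof}

\begin{rem}
Lemma \ref{Q} and the two propositions also give bounds without any Seifert hypothesis. For every knot $K$, every $Y=S^3_{p/q}(K)$ with $p/q>0$, and every $k\geq0$,
$$-\dim HF^+_{\odd}(Y)\le t_k(K),$$
and if $p/q<2k+1$, then also
$$t_k(K)\le\dim HF^+_{\odd}(-Y).$$
\end{rem}

\end{document}
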